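\documentclass[12pt]{article}
\usepackage{enumerate,amsfonts,amsmath,amssymb,amsthm}

\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\E{\mathcal{E}}
\def\V{\mathcal{V}}
\def\Z{\mathcal{Z}}
\def\S{\mathcal{S}}
\def\R{\mathcal{R}}
\def\F{\mathfrak{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\gs}{\mathsf{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Heisenberg limit for energy-constrained quantum channels and dynamical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite-dimensional probe subject to Markovian noise can estimate a parameter with error of order $1/T$ in time $T$ if and only if the Hamiltonian of the parameter lies outside a linear span determined by the noise. We solve the corresponding problem for infinite-dimensional probes with bounded mean energy, both for quantum channels and for quantum dynamical semigroups with unbounded generators. The finite-dimensional criterion fails in general. It becomes necessary and sufficient once the span is replaced by its closure in an energy norm. We also find the exact constant in the minimax error, for any number of parameters and arbitrary adaptive strategies. It is expressed through the ground state energies of Schr\"odinger operators with convex potentials. Examples include bosonic models with explicit constants and channels realizing every exponent between the standard quantum limit and the Heisenberg limit.
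\end{abstract}

\section{Introduction}

A basic question of quantum metrology is whether noise destroys the Heisenberg limit, i.e. the possibility of estimating a parameter with error of order $1/T$, where $T$ is the sensing time or the number of channel uses. For finite-dimensional probes the answer is known. In the case of a quantum dynamical semigroup, the Heisenberg limit can be restored by error correction if and only if the Hamiltonian of the parameter is not in the Lindblad span \cite{DCS,ZZPJ}. For a quantum channel the same role is played by the Kraus span \cite{ZJ,KGAD}, and a criterion for several parameters is given in \cite{GZJD}. If the Hamiltonian belongs to the span, then the error is at least of order $1/\sqrt{T}$, which is the standard quantum limit.

The proofs of these results use finite dimension, while many probes of interest are bosonic modes. Such a probe must be supplied with an energy constraint. Its Hamiltonian and jump operators are typically unbounded, and the span need not be closed. Bounds on the quantum Fisher information involving unbounded operators are derived in \cite{GAFDM}, and an error-correcting protocol for a particular bosonic model is constructed in \cite{Li}. To our knowledge, no necessary and sufficient condition has been proved for general infinite-dimensional probes.

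The optimal constant is a separate question, since the Cram\'er--Rao bound is not attainable at the Heisenberg scale \cite{Hay}. Without noise the minimax error exceeds this bound by the factor $\pi$ \cite{pi}. For noiseless phase estimation with bounded mean photon number the constant is determined by the first zero of the Airy function \cite{BPR,BHZW}. Other noiseless models are solved in \cite{Hay-F,GD}.

In this paper we answer both questions under a mean energy constraint given by an arbitrary positive operator $G$. We show that the Heisenberg limit is attainable if and only if no nontrivial linear combination of the Hamiltonians belongs to the \emph{closure} of the span in a norm defined by $G$. The minimax mean square error at energy $E$ is then asymptotically equal to $C(E)/T^2$, where
$$
C(E)=\sup_{\lambda>0}\Big[\inf_s\,\inf\mathrm{spec}\,(-\Delta+\lambda U_s)-\lambda E\Big].
$$
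Informally, $U_s(x)$ is the least energy of a state in which the Hamiltonians have mean values $x$ and the environment sees the statistics $s$. Channels are treated in Section 3 and semigroups in Section 4. In Section 5 we show that the closure cannot be omitted even for the pure-loss channel, and that the dichotomy between the two limits disappears in infinite dimensions.

The lower bound uses the freedom in the choice of a purification, which is standard in noisy metrology \cite{FI,EMD}. We treat this freedom as a set of additional parameters and follow the inner products of the purified states, as in the adversary method \cite{BSS}. We then take the Fourier transform in all the parameters, cf.\ \cite{Hay-F,pi}. The upper bound uses codes made of purifications with orthogonal labels, as in \cite{ZZPJ,ZJ}. We obtain approximate codes of this type by a convexity argument similar to Day's \cite{Day}.

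\section{Preliminaries}

\subsection{Basic notations}

All Hilbert spaces are separable, and inner products are linear in the second argument. The probe is described by a Hilbert space $\H$. A \emph{state} is a positive operator of unit trace, and $\|\cdot\|_1$ is the trace norm. Identity operators on auxiliary spaces are usually omitted. For $p\in\RR^k$ and $H=(H_1,\dots,H_k)$ we write $p\cdot H=\sum_j p_jH_j$.

The energy observable $G$ is a positive self-adjoint operator on $\H$ whose spectrum contains $0$. It is called \emph{discrete} if it has compact resolvent. In this case the states with $\Tr\rho G\leq E$ form a compact set for each $E$ \cite{H-c}.

For a lower semicontinuous function $U:\RR^k\rightarrow[0,+\infty]$ we denote the ground state energy of $-\Delta+U$ by
$$
\gs(U)=\inf\Big\{\int\big(|\nabla f|^2+U|f|^2\big)dx\ \Big|\ f\in W^{1,2}(\RR^k),\ \|f\|_2=1\Big\},
$$
with the convention $0\cdot\infty=0$.

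\subsection{Energy-bounded forms and the noise span}

Let $\V$ be the domain of $\sqrt{G}$, with the Hilbert norm given by $\|\varphi\|_G^2=\|\varphi\|^2+\|\sqrt{G}\varphi\|^2$. For a sesquilinear form $X$ on $\V$ put
$$
\|X\|_G=\sup\{\,|\langle\varphi|X|\psi\rangle|\ :\ \|\varphi\|_G\leq1,\ \|\psi\|_G\leq 1\,\}.
$$
Denote by $\F_G$ the real Banach space of Hermitian forms with finite norm. It contains $I$ and $G$, and
\begin{equation}\label{order}
\pm X\leq\|X\|_G\,(I+G),\qquad X\in\F_G.
\end{equation}
The map $X\mapsto(I+G)^{-1/2}X(I+G)^{-1/2}$ is an isometric order isomorphism of $\F_G$ onto the space of bounded self-adjoint operators. A bounded form extends with the same norm to $\V\otimes\K$ for any Hilbert space $\K$. In particular, $\Tr\rho X$ is defined for all states of finite energy. For each $E>0$ the norm of $\F_G$ is equivalent to $\sup\{|\Tr\rho X|:\Tr\rho G\leq E\}$, so it is an analogue for observables of the energy-constrained norms of \cite{Sh,W}.

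The noise will be described by a bounded operator $J:\V\rightarrow\H'\otimes\E$, where $\E$ is the space of the environment. Put
\begin{equation}\label{span}
\Gamma(\rho)=\Tr_{\H'}J\rho J^*,\qquad \S=\{J^*(I\otimes h)J\ :\ h=h^*\ \textrm{bounded on}\ \E\}\subseteq\F_G .
\end{equation}
Thus $\Tr\rho\,J^*(I\otimes h)J=\Tr\,\Gamma(\rho)h$. We call $\S$ the \emph{noise span} and denote its closure in $\F_G$ by $\overline{\S}$. We assume that $I\in\S$, which holds in all the cases considered below.

\subsection{Effective potentials}

Fix $H_1,\dots,H_k\in\F_G$. A pair $(p,S)\in\RR^k\times\S$ is called \emph{admissible} if $p\cdot H+S\leq G$. Let $\Sigma$ be the set of all real linear functionals $s$ on $\S$ with $s(I)=1$. No continuity of $s$ is assumed. For $s\in\Sigma$ define
$$
U_s(x)=\sup\{\,p\cdot x+s(S)\ :\ (p,S)\ \textrm{is admissible}\,\},\qquad x\in\RR^k.
$$
This function is convex and lower semicontinuous. It takes values in $[0,+\infty]$, since $(0,0)$ is admissible. If $\omega$ is a positive linear functional on $\F_G$ with $\omega(I)=1$, for example a state of finite energy, then
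\begin{equation}\label{U-up}
U_s(\omega(H))\leq\omega(G)\quad\textrm{for}\quad s=\omega|_{\S}.
\end{equation}
For $\lambda>0$ and $E>0$ put
\begin{equation}\label{C-def}
\Lambda(\lambda)=\inf_{s\in\Sigma}\gs(\lambda U_s),\qquad C(E)=\sup_{\lambda>0}\,[\Lambda(\lambda)-\lambda E].
\end{equation}

We will need three lemmas about these objects.

\begin{lemma}\label{fin}
{\rm A)} If $p\cdot H\in\overline{\S}$ for some $p\neq0$, then $C(E)=+\infty$ for all $E>0$.

{\rm B)} Otherwise $C(E)<+\infty$ for all $E>0$. In this case, for any $\delta>0$ there are a finite probability distribution $\{w_j\}$, functionals $s_j\in\Sigma$ and functions $f_j\in W^{1,2}(\RR^k)$ with $\|f_j\|_2=1$ such that
\begin{equation}\label{mix}
\sum_jw_j\int U_{s_j}|f_j|^2dx<E,\qquad \sum_jw_j\|\nabla f_j\|_2^2<C(E)+\delta .
\end{equation}
\end{lemma}

\emph{Proof.} A) Choose $S_m\in\S$ with $\|p\cdot H-S_m\|_G\leq1/m$. By (\ref{order}) the pairs $(\pm mp,\mp mS_m-I)$ are admissible, so $U_s(x)\geq m|p\cdot x-s(S_m)|-1$. By scaling,
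$$
\gs(\lambda U_s)\geq c\,(\lambda m|p|)^{2/3}-\lambda,
$$
where $c>0$ is the ground state energy of $-d^2/dx^2+|x|$ on the line. Since $m$ is arbitrary, $\Lambda(\lambda)=+\infty$.

B) By the Hahn--Banach theorem there are bounded linear functionals $\phi_1,\dots,\phi_k$ on $\F_G$ that vanish on $\S$ and satisfy $\phi_j(H_l)=\delta_{jl}$. The order isomorphism of Section 2.2 gives decompositions $\phi_j=\phi_j^+-\phi_j^-$ into positive functionals. Let $\omega_0$ be a state with energy less than $E$. For $t>0$ and $z\in[-1,1]^k$ the functional
$$
\omega_0+t\sum_j(\phi_j^++\phi_j^-+z_j\phi_j)
$$
is positive, and its restriction to $\S$ does not depend on $z$. Divide it by its value at $I$ and apply (\ref{U-up}). For small $t$ we obtain $s\in\Sigma$ such that $U_s\leq E$ on a nondegenerate cube.

Let $r(E')$ be the infimum of the second sum in (\ref{mix}) over all finite mixtures for which the first sum is at most $E'$. The function $r$ is convex and nonincreasing. By the preceding paragraph it is finite on $(0,+\infty)$, hence continuous there. Clearly $C(E)\leq r(E)$. Let $-\lambda_0\leq0$ be a subgradient of $r$ at $E$. If $\|f\|_2=1$, $E'=\int U_s|f|^2dx<+\infty$ and $\lambda>\lambda_0$, then
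$$
\|\nabla f\|_2^2+\lambda E'\geq r(E')+\lambda_0E'\geq r(E)+\lambda_0E.
$$
Letting $\lambda\rightarrow\lambda_0^+$ we get $C(E)=r(E)$. Now (\ref{mix}) follows from the continuity of $r$. $\square$\smallskip

The next lemma produces approximate error-correcting codes.

\begin{lemma}\label{code}
Let $s\in\Sigma$, and let $x_1,\dots,x_m$ be points at which $U_s$ is finite. For any $\varepsilon>0$ there are states $\rho_1,\dots,\rho_m$ such that for all $a$ and $b$
\begin{equation}\label{code-r}
\Tr\rho_aG\leq U_s(x_a)+\varepsilon,\qquad|\Tr\rho_aH-x_a|\leq\varepsilon,\qquad\|\Gamma(\rho_a)-\Gamma(\rho_b)\|_1\leq\varepsilon.
\end{equation}
\end{lemma}

\emph{Proof.} Consider the convex set of all tuples
$$
\Big((\Tr\rho_aG+r_a)_{a},\ (\Tr\rho_aH)_{a},\ (\Gamma(\rho_a)-\Gamma(\rho_1))_{a>1}\Big),
$$
where $r_a\geq0$ and the $\rho_a$ are states of finite energy. It lies in the product of $\RR^{m+km}$ with $m-1$ copies of the space of self-adjoint trace-class operators on $\E$. We have to show that its norm closure contains $((U_s(x_a))_a,(x_a)_a,0)$.

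Suppose it does not. The separation theorem then gives numbers $c_a\geq0$, vectors $p_a$ and forms $S_a\in\S$ with $\sum_aS_a=0$ such that
\begin{equation}\label{sep}
\sum_a[c_aU_s(x_a)-p_a\cdot x_a]<\sum_a\mu_a,\qquad \mu_a=\inf_\rho\Tr\rho\,(c_aG-p_a\cdot H-S_a).
\end{equation}
In particular, all the $\mu_a$ are finite. For any $c>c_a$ the pair $c^{-1}(p_a,S_a+\mu_aI)$ is admissible. Hence $p_a\cdot x_a+s(S_a)+\mu_a\leq c_aU_s(x_a)$. The sum of these inequalities contradicts (\ref{sep}). $\square$\smallskip

Let $\nu=(\alpha,b)$, where $b>0$ and $\alpha$ is a finite set of admissible pairs containing $(0,0)$. These indices form a directed set. Define the truncated potentials
$$
U^{\nu}_s(x)=\min\Big\{b,\ \max_{(p,S)\in\alpha}[\,p\cdot x+s(S)]\Big\}.
$$

\begin{lemma}\label{trunc}
For any $\lambda>0$ we have $\;\sup_{\nu}\inf_{s\in\Sigma}\gs(\lambda U_s^{\nu})=\Lambda(\lambda)$.
\end{lemma}

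\emph{Proof.} The inequality ``$\leq$'' is obvious. Assume that the left side is less than $r<+\infty$. For each $\nu$ choose $s_\nu\in\Sigma$ and $f_\nu$ with $\|f_\nu\|_2=1$ such that
$$
\|\nabla f_\nu\|_2^2+\lambda\int U^{\nu}_{s_\nu}|f_\nu|^2dx<r.
$$
For a nonzero $S\in\S$ the pairs $(0,\pm S/\|S\|_G-I)$ are admissible. Once $\alpha$ contains them and $\lambda b>r$, we have $|s_\nu(S)|\leq(1+r/\lambda)\|S\|_G$. The pairs $(\pm ce_j,-I)$, where the $e_j$ are the coordinate vectors, are admissible for some $c>0$. Hence
$$
\limsup_\nu\int_{\max_j|x_j|>a}|f_\nu|^2dx\leq\frac{r}{\lambda(ca-1)}\qquad\textrm{for}\ a>1/c.
$$
Pass to a universal subnet. Then $s_\nu$ converges pointwise to some $s\in\Sigma$, and $f_\nu$ converges weakly in $W^{1,2}$ to some $f$. By Rellich's theorem and the last estimate, $f_\nu\rightarrow f$ in $L^2$, so $\|f\|_2=1$.

For a fixed index $\mu$ we eventually have $U^\nu_{s_\nu}\geq U^{\mu}_{s_\nu}$, and $U^{\mu}_{s_\nu}\rightarrow U^{\mu}_{s}$ uniformly. Therefore
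$$
\|\nabla f\|_2^2+\lambda\int U^{\mu}_{s}|f|^2dx\leq r\qquad\textrm{for all}\ \mu.
$$
The function $U_s$ is the supremum of the directed family of continuous functions $U^\mu_s$. By the Lindel\"of property it is the limit of an increasing sequence of them. Monotone convergence gives $\Lambda(\lambda)\leq r$. $\square$

\section{The Heisenberg limit for quantum channels}

Let $\Phi_\theta(\rho)=\Tr_{\E}V_\theta\rho V_\theta^*$ be channels depending on a parameter $\theta$ in a neighbourhood of $0\in\RR^k$, where $V_\theta:\H\rightarrow\H'\otimes\E$ is a strongly continuous family of isometries. We assume that there are $H_1,\dots,H_k\in\F_G$ such that
\begin{equation}\label{diff}
\|V_0^*V_\theta-I+i\,\theta\cdot H\|_G=o(|\theta|)\quad\textrm{as}\quad\theta\rightarrow0.
\end{equation}
This holds if $V_\theta$ is differentiable at $0$ in the norm of bounded operators from $\V$ to $\H'\otimes\E$. It also holds for $V_\theta=V_0e^{-i\theta H}$ with a self-adjoint $\sqrt{G}$-bounded operator $H$, since $|e^{-ix}-1+ix|\leq x^2/2$.

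In this section we take $J=V_0$ in (\ref{span}). Then $\Gamma$ is the channel complementary to $\Phi_0$, and $\S$ is the Kraus span.

A \emph{strategy} of duration $T\in\mathbb{N}$ prepares a state of the probe and of a noiseless ancilla, and applies $\Phi_\theta$ to the probe $T$ times. Between the uses it applies arbitrary channels, independent of $\theta$, from the output and the ancilla to the probe and the ancilla. It ends with a measurement whose outcome $\hat{\theta}\in\RR^k$ is the estimate. Parallel strategies are a special case. For $t\in[0,T)$ let $\rho_\theta(t)$ be the state of the probe entering the use with number $\lfloor t\rfloor+1$. The energy constraint is
\begin{equation}\label{con}
\frac{1}{T}\int_0^T\Tr\rho_\theta(t)G\,dt\leq E\qquad\textrm{for all}\ |\theta|\leq M/T.
\end{equation}
The \emph{risk} of a strategy is $\sup_{|\theta|\leq M/T}T^2\,\mathbb{E}_\theta|\hat{\theta}-\theta|^2$. Denote by $\R(T,M,E)$ the infimum of the risk over all strategies satisfying (\ref{con}). It is nondecreasing in $M$.

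\begin{definition}
The Heisenberg limit is \emph{attainable at energy $E$} if
$$
\sup_{M>0}\ \liminf_{T\rightarrow\infty}\R(T,M,E)<+\infty.
$$
\end{definition}

This is the local asymptotic minimax formulation of H\'ajek \cite{Haj}. If the Heisenberg limit is not attainable, then in particular no sequence of strategies with mean energy at most $E$ has mean square error $O(T^{-2})$ uniformly on a neighbourhood of $0$.

\begin{theorem}\label{main}
Let $\Phi_\theta$ be a family of channels satisfying (\ref{diff}).

{\rm A)} For any $E>0$ we have
\begin{equation}\label{main-r}
\lim_{M\rightarrow\infty}\liminf_{T\rightarrow\infty}\R(T,M,E)=\lim_{M\rightarrow\infty}\limsup_{T\rightarrow\infty}\R(T,M,E)=C(E),
\end{equation}
where $C(E)$ is defined in (\ref{C-def}).

{\rm B)} The following properties are equivalent:
\begin{enumerate}[(i)]
\item the Heisenberg limit is attainable at some energy $E>0$;
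\item the Heisenberg limit is attainable at every energy $E>0$;
\item $p\cdot H\notin\overline{\S}$ for all nonzero $p\in\RR^k$.
\end{enumerate}
\end{theorem}

\begin{remark}
The operator $G$ need not be discrete, and the number of Kraus operators may be infinite. The strategies constructed in the proof can be run in parallel, so adaptivity does not improve the constant.
\end{remark}

\emph{Proof.} Part B follows from part A and Lemma \ref{fin}. We prove part A.\smallskip

\emph{The lower bound.} We verify the hypothesis of Lemma \ref{low} below. Let $S_j=V_0^*h_jV_0$, $j=1,\dots,m$, where $h_1=I$. For $\xi=(\theta,\eta)\in\RR^k\times\RR^m$ put
$$
V_\xi=e^{-i\eta\cdot h}V_\theta,\qquad X_\xi=V_\xi-V_0,\qquad B=(H_1,\dots,H_k,S_1,\dots,S_m).
$$
The isometry $V_\xi$ dilates $\Phi_\theta$ for every $\eta$. Write $X_\theta=V_\theta-V_0$. Since $X_\theta^*X_\theta=2I-V_0^*V_\theta-V_\theta^*V_0$, condition (\ref{diff}) gives $\|X_\theta^*X_\theta\|_G=o(|\theta|)$, and hence $\|X_\xi^*X_\xi\|_G=o(|\xi|)$. Moreover,
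$$
V_0^*X_\xi=V_0^*X_\theta+V_0^*(e^{-i\eta\cdot h}-I)V_0+V_0^*(e^{-i\eta\cdot h}-I)X_\theta=-i\,\xi\cdot B+o(|\xi|)
$$
in the norm $\|\cdot\|_G$. It follows that
\begin{equation}\label{VV}
V_\xi^*V_{\xi'}=I+X_\xi^*V_0+V_0^*X_{\xi'}+X_\xi^*X_{\xi'}=I+i(\xi-\xi')\cdot B+D_{\xi,\xi'},
\end{equation}
where $\|D_{\xi,\xi'}\|_G=o(|\xi|+|\xi'|)$.

Given a strategy, purify its initial state, replace each control channel by a Stinespring isometry, and replace each use of $\Phi_\theta$ by $V_\xi$. Let $\psi_\xi(t)$, $t<T$, be the vector entering the use with number $\lfloor t\rfloor+1$, and let $\psi_\xi(T)$ be the final vector. The control isometries preserve inner products, so (\ref{VV}) implies (\ref{ov}). The other requirements of Lemma \ref{low} hold by construction. Thus the first limit in (\ref{main-r}) is at least $C(E)$.\smallskip

\emph{The upper bound.} Assume that $C(E)<+\infty$ and fix $M$. If a strategy is chosen at random, with the choice stored in the ancilla, then the mean energy and the mean square error are averaged. So, by Lemma \ref{fin}B, it suffices to prove the following. Given $\delta>0$, $s\in\Sigma$ and a normalized $f\in W^{1,2}(\RR^k)$ with $\int U_s|f|^2dx<+\infty$, for all large $T$ there is a strategy with mean energy at most $\int U_s|f|^2dx+\delta$ and risk at most $\|\nabla f\|_2^2+\delta$. After a smooth cutoff and normalization we may assume that $f$ has compact support.

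The ancilla contains a register $L^2(\RR^k)$ prepared in the state $f$. At the end we measure the observable $i\nabla$ on this register, project the outcome onto the ball of radius $M$ and divide by $T$. If the final state of the register were
\begin{equation}\label{ideal}
e^{-iT\theta\cdot x}f(x),
\end{equation}
the risk would be at most $\|\nabla f\|_2^2$. The loss $T^2|\hat{\theta}-\theta|^2$ never exceeds $4M^2$. Hence it suffices to produce the state (\ref{ideal}) with a small trace norm error, uniformly in $|\theta|\leq M/T$.

Cover the support of $f$ by finitely many disjoint cubes $Q_a$ of small diameter, and discard those for which $\pi_a=\int_{Q_a}|f|^2dx$ vanishes. Choose $x_a\in Q_a$ with $\pi_aU_s(x_a)\leq\int_{Q_a}U_s|f|^2dx$. Replacing $x$ by $x_a$ on $Q_a$ in the exponent changes the vector (\ref{ideal}) by at most $M$ times the diameter. We fix the cubes so that this error is sufficiently small.

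Let $\rho_a$ be the states given by Lemma \ref{code} for these points and some $\varepsilon\leq1$. Let $\varphi_a\in\V\otimes\K$ be their purifications. The vector $J\varphi_a$ purifies the operator $\gamma_a=\Gamma(\rho_a)$, and so does $\sqrt{\gamma_a}$, regarded as a vector in $\overline{\E}\otimes\E$. Hence there are isometries $W_a$ from $\H'\otimes\K$ into $\Z=\overline{\E}\oplus\ell^2$ with $W_aJ\varphi_a=\sqrt{\gamma_a}$. The Powers--St{\o}rmer inequality $\|\sqrt{\gamma}-\sqrt{\gamma'}\|_2^2\leq\|\gamma-\gamma'\|_1$ \cite{PS} gives
\begin{equation}\label{dec}
\|W_aJ\varphi_a-W_bJ\varphi_b\|\leq\sqrt{\varepsilon}.
\end{equation}

Each round of the strategy is controlled coherently by the index $a$ of the cube. We prepare $\varphi_a$, apply $\Phi_\theta$, apply $W_a$ and discard $\Z$. This multiplies the block $(a,b)$ of the density operator of the register by
$$
c_{ab}(\theta)=\langle W_bV_\theta\varphi_b|W_aV_\theta\varphi_a\rangle.
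$$
Write $W_aV_\theta\varphi_a=\zeta_a+d_a$, where $\zeta_a=W_aV_0\varphi_a$. By (\ref{diff}),
$$
\langle\zeta_a|d_a\rangle=-i\,\theta\cdot\Tr\rho_aH+o(|\theta|),\qquad\|d_a\|^2=-2\,\mathrm{Re}\,\langle\zeta_a|d_a\rangle=o(|\theta|).
$$
These estimates are uniform in $\varepsilon$, because the energies of the states $\rho_a$ are bounded by (\ref{code-r}). Together with (\ref{code-r}) and (\ref{dec}) they give
$$
c_{ab}(\theta)=1-i\,\theta\cdot(x_a-x_b)+o(|\theta|)+O(\sqrt{\varepsilon}).
$$
Take $\varepsilon=T^{-4}$. Then $c_{ab}(\theta)^T-e^{-iT\theta\cdot(x_a-x_b)}\rightarrow0$ uniformly in $|\theta|\leq M/T$. Since there are finitely many blocks, the required approximation follows. In every round the state of the probe is $\sum_a\pi_a\rho_a$, and its energy is at most $\int U_s|f|^2dx+\varepsilon$. $\square$\smallskip

The following lemma will also be applied to semigroups, for which $T$ is any positive number.

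\begin{lemma}\label{low}
For $S_1=I$ and $S_2,\dots,S_m\in\S$ put $B=(H_1,\dots,H_k,S_1,\dots,S_m)$, and write $\xi=(\theta,\eta)\in\RR^k\times\RR^m$. Assume that for any such collection there are forms $D_{\xi,\xi'}$ with $\|D_{\xi,\xi'}\|_G=o(|\xi|+|\xi'|)$ and the following property. For every strategy satisfying (\ref{con}) there is a measurable family of unit vectors $\psi_\xi(t)$, $|\xi|\leq M/T$, $t\in[0,T]$, such that:
\begin{itemize}
\item $\psi_\xi(t)$ purifies $\rho_\theta(t)$ for $t<T$, and $\psi_\xi(T)$ purifies the state which is measured;
\item $e^{iT\eta_1}\psi_\xi(T)$ does not depend on $\eta_1$;
\item for all $\xi$ and $\xi'$
\begin{equation}\label{ov}
\langle\psi_\xi(T)|\psi_{\xi'}(T)\rangle=1+\int_0^T\langle\psi_\xi(t)|\,i(\xi-\xi')\cdot B+D_{\xi,\xi'}\,|\psi_{\xi'}(t)\rangle\,dt.
\end{equation}
\end{itemize}
Then $\;\lim_{M\rightarrow\infty}\liminf_{T\rightarrow\infty}\R(T,M,E)\geq C(E)$.
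\end{lemma}

\emph{Proof.} Fix $\lambda>0$, $\varepsilon>0$ and an index $\nu=(\alpha,b)$ as in Lemma \ref{trunc}. Let $S_1=I,S_2,\dots,S_m$ be a basis of the space spanned by $I$ and the forms occurring in $\alpha$, and let $d=k+m$. For the $l$-th pair $(p,S)$ in $\alpha$ define $q_l\in\RR^d$ by taking $p$ followed by the coordinates of $S$. Then $q_l\cdot B\leq G$. For $z=(x,y)\in\RR^k\times\RR^m$ put
$$
F(z)=\min\{b,\ \max_l\, q_l\cdot z\}.
$$
This is a Lipschitz function with values in $[0,b]$, and $F(0)=0$. Almost everywhere its gradient is one of the vectors $q_l$, among which is $0$.

By mollification we get a smooth function $\tilde{F}$ with values in $[0,b]$ such that $|\tilde{F}-F|\leq\varepsilon$ and $\nabla\tilde{F}(z)\cdot B\leq G$ for all $z$. Choose $\chi\in C_c^\infty(\RR^d)$ with $0\leq\chi\leq1$, $\chi(0)=1$ and $b\,\|\nabla\chi(z)\cdot B\|_G\leq\varepsilon$ for all $z$. Then $w=(\tilde{F}-b)\chi$ belongs to $C_c^\infty(\RR^d)$ and satisfies
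\begin{equation}\label{w}
b+w\geq F-\varepsilon,\qquad b+w(0)\leq\varepsilon,\qquad\nabla w(z)\cdot B\leq G+\varepsilon(I+G).
\end{equation}

Let $g_1$ be a smooth function supported in the unit ball of $\RR^d$ with $\|g_1\|_2=1$, and let $g(u)=M^{-d/2}g_1(u/M)$. Take a strategy satisfying (\ref{con}) with finite risk $r$, and put
$$
\Psi_t(u)=g(u)\psi_{u/T}(t),\qquad\widehat{\Psi}_t(z)=(2\pi)^{-d/2}\int e^{iu\cdot z}\Psi_t(u)\,du.
$$
Let $\check{w}(v)=(2\pi)^{-d}\int e^{iv\cdot z}w(z)dz$. Set $\xi=u/T$ and $\xi'=u'/T$ in (\ref{ov}), multiply by $\check{w}(u'-u)\overline{g(u)}g(u')$ and integrate. Since $-iv\,\check{w}(v)$ is the transform of $\nabla w$, we obtain
\begin{equation}\label{tr}
\int w\,\|\widehat{\Psi}_T\|^2dz=\int w\,|\hat{g}|^2dz+\frac{1}{T}\int_0^T\!\!\int\langle\widehat{\Psi}_t(z)|\nabla w(z)\cdot B|\widehat{\Psi}_t(z)\rangle\,dz\,dt+\varrho,
\end{equation}
where $\varrho$ is the contribution of $D_{\xi,\xi'}$. By (\ref{con}) we have $\int_0^T\!\int\|\Psi_t(u)\|_G^2\,du\,dt\leq T(1+E)$. This justifies the use of Fubini's theorem and, by Young's inequality, gives
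$$
|\varrho|\leq\|\check{w}\|_{L^1}\,T(1+E)\sup_{|\xi|,|\xi'|\leq M/T}\|D_{\xi,\xi'}\|_G.
$$

In the rest of the proof, $o(1)$ denotes a quantity that does not depend on the strategy and vanishes when first $T\rightarrow\infty$ and then $M\rightarrow\infty$. Thus $|\varrho|\leq o(1)$ and $\int w|\hat{g}|^2dz=w(0)+o(1)$. By (\ref{w}), Plancherel's theorem and (\ref{con}), the middle term on the right side of (\ref{tr}) is at most $E+\varepsilon(1+E)$. Hence
\begin{equation}\label{pot}
\int F\,\|\widehat{\Psi}_T\|^2dz\leq E+\varepsilon(3+E)+o(1).
\end{equation}
Since $e^{iT\eta_1}\psi_\xi(T)$ does not depend on $\eta_1$, we have
$$
\int(y_1-1)^2\|\widehat{\Psi}_T\|^2dz=\|\partial_{k+1}g\|_2^2=O(M^{-2}).
$$
As $F$ is Lipschitz, (\ref{pot}) remains valid if $y_1$ is replaced by $1$ in the argument of $F$. After this replacement $F$ becomes $U^\nu_{s_y}(x)$, where $s_y\in\Sigma$ is any functional with $s_y(S_j)=y_j$ for $j\geq2$.

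We now relate the risk to a kinetic energy. By Naimark's theorem we may assume that $T\hat{\theta}$ is the outcome of measuring commuting self-adjoint operators $Y=(Y_1,\dots,Y_k)$. Put $\Xi(x,y)=e^{-ix\cdot Y}\widehat{\Psi}_T(x,y)$, so that $\|\Xi(z)\|=\|\widehat{\Psi}_T(z)\|$. By Plancherel's theorem,
$$
\int\|\nabla_x\Xi\|^2dz=\sum_{j=1}^k\int|g(u)|^2\,\|(u_j-Y_j)\psi_{u/T}(T)\|^2du\leq r.
$$
Here we used that the distribution of the outcome does not depend on $\eta$. Apply the definition of $\gs(\lambda U^\nu_{s_y})$ to each coordinate of the vector function $\Xi(\cdot,y)$, sum over the coordinates and integrate over $y$. We get
$$
\inf_{s\in\Sigma}\gs(\lambda U_s^\nu)\leq\int\Big(\|\nabla_x\Xi\|^2+\lambda U^\nu_{s_y}(x)\|\Xi\|^2\Big)dz\leq r+\lambda E+\lambda\varepsilon(3+E)+o(1).
$$
Take the infimum over strategies, and let $T\rightarrow\infty$, $M\rightarrow\infty$ and $\varepsilon\rightarrow0$, in this order. Since $\nu$ and $\lambda$ are arbitrary, Lemma \ref{trunc} completes the proof. $\square$\smallskip

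For a discrete energy observable the criterion can be stated in terms of exact codes.

\begin{corollary}\label{disc}
Let $G$ be discrete. Then properties (i)--(iii) of Theorem \ref{main} hold if and only if there are states $\rho_0,\dots,\rho_k$ of finite energy such that $\Gamma(\rho_0)=\dots=\Gamma(\rho_k)$ and the points $\Tr\rho_aH\in\RR^k$ are affinely independent. In particular, the Heisenberg limit is not attainable if the channel complementary to $\Phi_0$ is injective.
\end{corollary}

\emph{Proof.} Such states take equal values on every element of $\overline{\S}$, so their existence implies (iii).

Conversely, (iii) and Lemma \ref{fin}B give $s\in\Sigma$ such that $U_s$ is finite on a set of positive measure. This set contains affinely independent points $x_0,\dots,x_k$. Apply Lemma \ref{code} to them with $\varepsilon\rightarrow0$. The resulting states have bounded energy, so along a subsequence they converge to states $\rho_a$ of finite energy with equal images under $\Gamma$. By (\ref{diff}) each $H_j$ is a limit of bounded operators in the norm $\|\cdot\|_G$. Hence $\rho\mapsto\Tr\rho H_j$ is continuous on sets of bounded energy, and $\Tr\rho_aH=x_a$. $\square$

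\section{The Heisenberg limit for quantum dynamical semigroups with unbounded generators}

Let $L:\V\rightarrow\H\otimes\E_0$ be a bounded operator. Its components $L_j$ in a basis of $\E_0$ are the jump operators, and there may be infinitely many of them. Let $H_0,H_1,\dots,H_k\in\F_G$, and write $H=(H_1,\dots,H_k)$ as before. We consider the master equation
$$
\dot{\rho}=K_\theta\rho+\rho K_\theta^*+\sum_jL_j\rho L_j^*,\qquad K_\theta=-i(H_0+\theta\cdot H)-\tfrac{1}{2}L^*L,
$$
for $|\theta|\leq\theta_*$, where $\theta_*>0$. We make two assumptions, with a constant $\beta\geq0$ independent of $\theta$.

First, there is a strongly continuous contraction semigroup $P^\theta_t$ on $\H$ that leaves $\V$ invariant and satisfies
\begin{equation}\label{P}
\|P_t^\theta\varphi\|_G\leq e^{\beta t}\|\varphi\|_G,\qquad\langle\psi|P^\theta_t\varphi-\varphi\rangle=\int_0^t\langle\psi|K_\theta|P_r^\theta\varphi\rangle\,dr,\qquad\varphi,\psi\in\V.
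\end{equation}
Then $\int_0^t\|LP^\theta_r\varphi\|^2dr=\|\varphi\|^2-\|P_t^\theta\varphi\|^2$, as shown in the Appendix. So the map $\varphi\mapsto(LP_r^\theta\varphi)_{r\geq0}$ extends to a contraction from $\H$ to $L^2(\RR_+;\H\otimes\E_0)$. With this extension, the formula
$$
(V_t^\theta\varphi)(t_1,\dots,t_n)=P^\theta_{t-t_n}LP^\theta_{t_n-t_{n-1}}\cdots LP^\theta_{t_1}\varphi,\qquad0<t_1<\dots<t_n<t,\quad n\geq0,
$$
defines a contraction $V_t^\theta:\H\rightarrow\H\otimes\mathcal{F}_t$, where $\mathcal{F}_t$ is the bosonic Fock space over $L^2([0,t];\E_0)$. The maps $\Phi^\theta_t(\rho)=\Tr_{\mathcal{F}_t}V_t^\theta\rho\,(V_t^{\theta})^*$ form the minimal solution of the master equation \cite{Davies,SHW}.

Second, the maps $\Phi_t^\theta$ preserve the trace, so that the $V_t^\theta$ are isometries, and they are energy-limited in the sense of \cite{vL}:
\begin{equation}\label{EL}
\Tr\,\Phi_t^\theta(\rho)(I+G)\leq e^{2\beta t}\,\Tr\rho\,(I+G).
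\end{equation}

In this section we take $\E=\mathbb{C}\oplus\E_0$, $\H'=\H$ and $J\varphi=\varphi\oplus L\varphi$ in (\ref{span}). Then $\S$ is the Lindblad span. It consists of the forms
\begin{equation}\label{LS}
cI+L^*v+v^*L+L^*AL,
\end{equation}
where $c\in\RR$, $A$ is a bounded self-adjoint operator on $\E_0$, and $v\in\E_0$ is identified with the map $\varphi\mapsto\varphi\otimes v$.

A strategy of duration $T>0$ now applies instantaneous control channels to the probe and the ancilla at finitely many times, with no bound on their number. Between these times the probe evolves under $\Phi_t^\theta$, and $\rho_\theta(t)$ is its state at time $t$. The constraint (\ref{con}) and the quantity $\R(T,M,E)$, for $M\leq\theta_*T$, are defined as before.

\begin{theorem}\label{main+}
Under the above assumptions, assertions A and B of Theorem \ref{main} hold for the semigroups $\Phi_t^\theta$. Moreover,
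\begin{equation}\label{glob}
\R(T,\theta_*T,E)\leq C(E)\ \ \textit{for all}\ \ T>0\qquad\textit{and}\qquad\lim_{T\rightarrow\infty}\R(T,\theta_*T,E)=C(E).
\end{equation}
\end{theorem}

\begin{remark}
Relation (\ref{glob}) concerns the fixed ball $|\theta|\leq\theta_*$, so the parameter need not be known in advance to precision $1/T$. For channels, Theorem \ref{main} asserts attainability only in the local sense.
\end{remark}

\emph{Proof.} Since $\R$ is nondecreasing in $M$, it suffices to verify the hypothesis of Lemma \ref{low} and to prove the inequality in (\ref{glob}).\smallskip

\emph{The lower bound.} Write each $S_j$ in the form (\ref{LS}) with data $(c_j,v_j,A_j)$, taking $(1,0,0)$ for $S_1=I$. For $\xi=(\theta,\eta)$ put $(c,v,A)=\sum_j\eta_j(c_j,v_j,A_j)$ and
$$
V_t^\xi=e^{-itc}\,\mathsf{W}(-iv\otimes1_{[0,t]})\,\mathsf{\Gamma}(e^{-iA})\,V_t^\theta .
$$
Here $\mathsf{W}(f)=\exp(a^*(f)-a(f))$ is the Weyl operator on $\mathcal{F}_t$, and $\mathsf{\Gamma}$ denotes second quantization. The isometries $V_t^\xi$ dilate $\Phi^\theta_t$. Under the factorization $\mathcal{F}_{t+r}\cong\mathcal{F}_t\otimes\mathcal{F}_r$ they satisfy $V^\xi_{t+r}=V_r^\xi V_t^\xi$. Put
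\begin{equation}\label{KL}
L_\xi=e^{-iA}L-iv,\qquad K_\xi=K_\theta-\big(ic+\tfrac{1}{2}\|v\|^2\big)I-iv^*e^{-iA}L,
\end{equation}
and $Q_{\xi,\xi'}=K_\xi^*+K_{\xi'}+L_\xi^*L_{\xi'}$. Expanding (\ref{KL}) to first order we find
$$
Q_{\xi,\xi'}=i(\xi-\xi')\cdot B+D_{\xi,\xi'},\qquad\|D_{\xi,\xi'}\|_G=O(|\xi|^2+|\xi'|^2).
$$
By Lemma \ref{short} below, for $\varphi,\varphi'\in\V\otimes\K$ we have
\begin{equation}\label{Q}
\langle V_r^\xi\varphi|V_r^{\xi'}\varphi'\rangle-\langle\varphi|\varphi'\rangle=r\langle\varphi|Q_{\xi,\xi'}|\varphi'\rangle+o(r)\quad\textrm{as}\quad r\rightarrow0^+,
\end{equation}
and for $r\leq1$ the modulus of the left side is at most a constant times $r\|\varphi\|_G\|\varphi'\|_G$.

Given a strategy satisfying (\ref{con}), purify it as in the proof of Theorem \ref{main}, using $V_r^\xi$ between the control times. Let $\psi_\xi(t)$ be the vector at time $t$. The energy is finite at almost all times, so by (\ref{EL}) it is locally bounded on each open interval between controls. By (\ref{Q}) the function $t\mapsto\langle\psi_\xi(t)|\psi_{\xi'}(t)\rangle$ is locally Lipschitz on such an interval, with right derivative $\langle\psi_\xi(t)|Q_{\xi,\xi'}|\psi_{\xi'}(t)\rangle$. This derivative is integrable by (\ref{con}). The function is continuous up to the endpoints and is not changed by the controls. This proves (\ref{ov}).

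It remains to check measurability. For $\eta=\eta'=0$ we have $Q_{\xi,\xi'}=i(\theta-\theta')\cdot H$. So the same argument without controls gives $\|V_t^\theta\varphi-V_t^{\theta'}\varphi\|^2=O(|\theta-\theta'|)$ for $\varphi\in\V$. Hence $\psi_\xi(t)$ is continuous in $\xi$. It is also piecewise continuous in $t$, and therefore jointly measurable. The other requirements of Lemma \ref{low} hold by construction.\smallskip

\emph{The upper bound.} Assume that $C(E)<+\infty$, fix $T$ and put $M=\theta_*T$. Choose $f$, $Q_a$, $x_a$, $\rho_a$, $\varphi_a$ and $W_a$ as in the proof of Theorem \ref{main}. By (\ref{dec}) the unit vectors $W_a\varphi_a$ are within $\sqrt{\varepsilon}$ of each other, and so are the vectors $W_aL\varphi_a$. Composing each $W_a$ with a unitary that is within $\sqrt{\varepsilon}$ of the identity in norm, we arrange that
$$
W_a\varphi_a=\zeta\ \ \textrm{for all}\ a,\qquad\|\ell_a-\ell_b\|=O(\sqrt{\varepsilon}),\quad\textrm{where}\ \ \ell_a=W_aL\varphi_a.
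$$
Here we used that the norms $\|L\varphi_a\|$ are bounded uniformly in $\varepsilon$ by (\ref{code-r}).

We perform $n$ rounds of duration $\tau=T/n$. In each round, controlled by $a$, we prepare $\varphi_a$, let the probe evolve for the time $\tau$, apply $e^{i\tau\Tr\rho_aH_0}W_a$ and discard $\Z$. Note that
$$
\langle\varphi_a|K_\theta|\varphi_a\rangle=-i\,\Tr\rho_a(H_0+\theta\cdot H)-\tfrac{1}{2}\|\ell_a\|^2.
$$
So, by Lemma \ref{short} with $\eta=0$, one round multiplies the block $(a,b)$ by
\begin{align*}
c_{ab}(\theta)&=1+\tau\Big[-i\,\theta\cdot\Tr(\rho_a-\rho_b)H+\langle\ell_b|\ell_a\rangle-\tfrac{1}{2}\|\ell_a\|^2-\tfrac{1}{2}\|\ell_b\|^2\Big]+o(\tau)\\
&=1+\tau\big[-i\,\theta\cdot(x_a-x_b)+O(\sqrt{\varepsilon})\big]+o(\tau).
\end{align*}
For fixed $\varepsilon$ the term $o(\tau)$ is uniform in $\theta$. Let first $n\rightarrow\infty$ and then $\varepsilon\rightarrow0$. Then $c_{ab}(\theta)^n\rightarrow e^{-iT\theta\cdot(x_a-x_b)}$ uniformly in $|\theta|\leq\theta_*$. By (\ref{EL}) the energy of the probe never exceeds $e^{2\beta\tau}(1+\int U_s|f|^2dx+\varepsilon)-1$. We conclude as in the proof of Theorem \ref{main}. $\square$\smallskip

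The proof of the following lemma is given in the Appendix. We denote the vacuum vector by $\Omega$.

\begin{lemma}\label{short}
Let $\varphi,\psi\in\V\otimes\K$ and $X_t=V_t^\xi\varphi-\varphi\otimes\Omega$. Then, as $t\rightarrow0^+$ with $\eta$ fixed,
\begin{equation}\label{short-r}
\|X_t-L_\xi\varphi\otimes1_{[0,t]}\|^2=o(t),\qquad\langle\psi\otimes\Omega|X_t\rangle=t\langle\psi|K_\xi|\varphi\rangle+o(t),
\end{equation}
uniformly in $|\theta|\leq\theta_*$. For $t\leq1$ the two remainders are at most a constant times $t\|\varphi\|_G^2$ and $t\|\psi\|_G\|\varphi\|_G$, respectively.
\end{lemma}

A finite-dimensional span is closed, so Theorem \ref{main+} has the following consequence.

\begin{corollary}
If there are finitely many jump operators, then the Heisenberg limit is attainable if and only if $H_1,\dots,H_k$ are linearly independent modulo the span of the forms $I$, $L_j$, $L_j^*$ and $L_i^*L_j$.
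\end{corollary}

\section{Examples}

In Sections 5.1 and 5.3 the probe is one bosonic mode with annihilation operator $a$, and $G=N=a^*a$.

\subsection{The pure-loss channel}

Let $\Phi_0$ be the pure-loss channel with transmissivity $\kappa\in(0,1)$. Its dilation acts on coherent states by $V_0|\alpha\rangle=|\sqrt{\kappa}\,\alpha\rangle\otimes|\sqrt{1-\kappa}\,\alpha\rangle$.

\begin{property}
{\rm A)} The Heisenberg limit is not attainable for any family $\Phi_\theta$ that satisfies (\ref{diff}) and passes through $\Phi_0$.

{\rm B)} The parity operator $H=(-1)^N$ does not belong to the Kraus span of $\Phi_0$.
\end{property}

Thus the family $V_\theta=V_0e^{-i\theta(-1)^N}$, whose Hamiltonian is bounded, violates the finite-dimensional criterion.\smallskip

\emph{Proof.} A) The complementary channel maps a characteristic function $\chi(z)$ to $\chi(\sqrt{1-\kappa}\,z)e^{-\kappa|z|^2/2}$, so it is injective. Injectivity does not depend on the choice of the dilation, and Corollary \ref{disc} applies.

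B) Suppose that $(-1)^N=V_0^*hV_0$ with a bounded $h$. Taking mean values in coherent states gives $\langle z|h|z\rangle=e^{-2|z|^2/(1-\kappa)}$ for all $z\in\mathbb{C}$. Comparing the Taylor coefficients of $e^{|z|^2}\langle z|h|z\rangle$ we find
$$
\langle n|h|n\rangle=\Big(-\frac{1+\kappa}{1-\kappa}\Big)^n,
$$
which is an unbounded sequence. $\square$

\subsection{Channels with intermediate precision}

Let $\{|m\rangle\}_{m\geq0}$ and $\{e_m\}_{m\geq0}$ be orthonormal bases of $\H$ and $\E$, and let $\gamma\in(0,1)$. Put $G|m\rangle=m^\gamma|m\rangle$ and
$$
V_\theta|0\rangle=|0\rangle\otimes e_0,\qquad V_\theta|m\rangle=e^{-i\theta}|m\rangle\otimes\Big(\sqrt{1-\tfrac{1}{m}}\,e_0+\sqrt{\tfrac{1}{m}}\,e_m\Big),\quad m\geq1.
$$
Condition (\ref{diff}) holds with $H=I-|0\rangle\langle0|$. Fix $E>0$. Let $T(\theta)$ be the least duration of a strategy that distinguishes $\Phi_\theta$ from $\Phi_0$ with error probability at most $1/4$ and mean energy at most $E$ under each hypothesis.

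\begin{property}
The product $\theta^{1+\gamma}\,T(\theta)$ stays between two positive constants as $\theta\rightarrow0^+$.
\end{property}

So the smallest detectable parameter is of order $T^{-1/(1+\gamma)}$, and every exponent between $1/2$ and $1$ occurs.\smallskip

\emph{Proof.} Let $Z$ be the unitary on $\E$ given by $Ze_m=e^{im\theta}e_m$. The operator $V_0^*ZV_\theta-I$ is diagonal and vanishes on $|0\rangle$. For $m\geq1$ its $m$-th entry has modulus
$$
\Big|1+\frac{e^{im\theta}-1}{m}-e^{i\theta}\Big|\leq\min\{2\theta,\,m\theta^2\}\leq2\theta^{1+\gamma}m^\gamma.
$$
Hence $\|V_0^*ZV_\theta-I\|_G\leq2\theta^{1+\gamma}$. Purify a strategy using $V_0$ under the first hypothesis and $ZV_\theta$ under the second. The inner product of the final vectors then differs from $1$ by at most $2T(1+E)\theta^{1+\gamma}$. The required error probability forces its modulus to be at most $\sqrt{3}/2$. This gives the lower bound.

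For the upper bound let $\theta<1$ and $m=\lceil1/\theta\rceil$. Send the state $(|0\rangle+|m\rangle)/\sqrt{2}$ through the channel $m$ times. Its off-diagonal entry is multiplied by $(1-1/m)^{m/2}e^{-im\theta}$, where $(1-1/m)^{m/2}\geq1/2$ and $1\leq m\theta\leq2$. So a bounded number of repetitions distinguishes the hypotheses, with total energy $O(m^{1+\gamma})$. Adding $O(m^{1+\gamma}/E)$ uses with the input $|0\rangle$ brings the mean energy below $E$. $\square$

\subsection{Gaussian semigroups}

We consider quadratic Hamiltonians and one jump operator linear in $a$ and $a^*$. Such semigroups preserve the trace and are energy-limited with respect to $N$ \cite{AFP,vL}. The rate $\beta$ is uniform on bounded sets of parameters, since the generator maps $N$ to a quadratic expression in $a$ and $a^*$ whose coefficients are affine in $\theta$. The first relation in (\ref{P}) follows from (\ref{EL}), because $P_t^\theta\rho\,(P_t^\theta)^*\leq\Phi_t^\theta(\rho)$. The second holds when $\psi$ is a finite combination of number states, and it extends to $\V$ by continuity. So Theorem \ref{main+} applies with any $\theta_*$.

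Let $j_0=2.404\ldots$ be the first positive zero of the Bessel function $J_0$, and let $-a_1=-2.338\ldots$ be the first zero of the Airy function.

\begin{property}
Let $H_0=0$ and $\gamma>0$.

{\rm A)} Let $L=\sqrt{\gamma}\,a$, $H_1=(a^2+a^{*2})/2$ and $H_2=(a^2-a^{*2})/(2i)$. Then
$$
C(E)=\frac{\pi^2}{4E(E+1)}\ \ \textit{for}\ \ H=H_1,\qquad C(E)=\frac{j_0^2}{E(E+1)}\ \ \textit{for}\ \ H=(H_1,H_2).
$$

{\rm B)} Let $L=\sqrt{\gamma}\,(a+a^*)$ and $H=N$. Then $C(E)=4a_1^3/(27E^2)$.
\end{property}

Part A concerns the estimation of squeezing under photon loss. For this model it was observed in \cite{GAFDM} that error correction gives Fisher information of order $E^2T^2$, and that saturating the Cram\'er--Rao bound demands large prior information. Part A gives the exact error without such information. The constant in part B coincides with that of noiseless phase estimation \cite{BPR,BHZW}.\smallskip

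\emph{Proof.} A) Here $\S$ is the Hermitian part of the span of $I,a,a^*,N$. Let $s\in\Sigma$ and $n=s(N)$. Since $(0,N)$ is admissible, $U_s\geq n$. The positivity of a squeezed number operator gives, for any unit vector $p$ and any $t\geq0$,
$$
\sinh t\ \,p\cdot H-\cosh t\,\big(N+\tfrac{1}{2}I\big)+\tfrac{1}{2}I\leq0.
$$
All positive multiples of the corresponding pairs are admissible. Hence $U_s(x)$ is infinite unless $|x|\sinh t\leq(n+\frac{1}{2})\cosh t-\frac{1}{2}$ for all $t\geq0$, i.e. unless $n\geq0$ and $|x|^2\leq n(n+1)$.

Conversely, all mixtures of squeezed vacuum states with mean photon number $n$ have the same restriction $s$ to $\S$, and their points $\Tr\rho H$ fill this ball. By (\ref{U-up}), $U_s=n$ on the ball for this $s$. Thus
$$
\Lambda(\lambda)=\inf_{n>0}\Big[\frac{\mu_k}{n(n+1)}+\lambda n\Big],
$$
where $\mu_1=\pi^2/4$ and $\mu_2=j_0^2$ are the first Dirichlet eigenvalues of the unit balls in $\RR$ and $\RR^2$. The function $1/(n(n+1))$ is convex and decreasing, so $C(E)=\mu_k/(E(E+1))$.

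B) The pair $(p,0)$ is admissible for all $p\leq1$. Hence for any $s$ we have $U_s(x)\geq x$ for $x\geq0$ and $U_s(x)=+\infty$ for $x<0$. The coherent states $|i\sqrt{x}\rangle$ all have the same distribution of $a+a^*$, and therefore the same restriction $s$ to $\S$. By (\ref{U-up}), $U_s(x)=x$ for $x\geq0$ for this $s$. So $\Lambda(\lambda)$ is the ground state energy of $-d^2/dx^2+\lambda x$ on the half-line with the Dirichlet condition, which equals $a_1\lambda^{2/3}$. It remains to maximize $a_1\lambda^{2/3}-\lambda E$ over $\lambda$. $\square$

\section*{Appendix: Proof of Lemma \ref{short}}

Relations (\ref{P}) extend to $\V\otimes\K$ by linearity and continuity. We omit the index $\theta$ of $P_t^\theta$. All the estimates below are uniform in $\theta$, since the forms $K_\theta$ are uniformly bounded.

If $(I+G)\psi\in\V\otimes\K$, then (\ref{P}) gives $\langle\psi|P_t\varphi-\varphi\rangle_G=O(t)$. Such vectors $\psi$ are dense, so $P_t\varphi\rightarrow\varphi$ weakly in $\V\otimes\K$ as $t\rightarrow0^+$. Hence
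$$
\|P_t\varphi-\varphi\|_G^2\leq(e^{2\beta t}+1)\|\varphi\|_G^2-2\,\mathrm{Re}\,\langle\varphi|P_t\varphi\rangle_G\rightarrow0.
$$
Thus $t\mapsto P_t\varphi$ is continuous in $\V\otimes\K$, and (\ref{P}) allows us to differentiate $\|P_t\varphi\|^2$. Since $K_\theta+K_\theta^*=-L^*L$, we obtain
\begin{gather}
\|\varphi\|^2-\|P_t\varphi\|^2=\int_0^t\|LP_r\varphi\|^2dr=t\|L\varphi\|^2+o(t),\label{a1}\\
\langle\psi|P_t\varphi\rangle=\langle\psi|\varphi\rangle+t\langle\psi|K_\theta|\varphi\rangle+o(t).\label{a2}
\end{gather}
Together these relations give $\|P_t\varphi-\varphi\|^2=o(t)$.

Write $V_t^\theta\varphi=P_t\varphi\otimes\Omega+n_t$, where $n_t$ has no vacuum component. Since $V_t^\theta$ is an isometry, (\ref{a1}) gives $\|n_t\|^2=t\|L\varphi\|^2+o(t)$. On the other hand,
$$
\langle L\varphi\otimes1_{[0,t]}|n_t\rangle=\int_0^t\langle L\varphi|P_{t-r}LP_r\varphi\rangle\,dr=t\|L\varphi\|^2+o(t).
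$$
Therefore
\begin{equation}\label{a3}
\|n_t-L\varphi\otimes1_{[0,t]}\|^2=o(t).
\end{equation}

Let $Z_t$ be the unitary on $\mathcal{F}_t$ for which $V_t^\xi=Z_tV_t^\theta$. We have $\mathsf{W}(f)\Omega=\Omega+f+O(\|f\|^2)$, and $\|(\mathsf{W}(f)-I)\zeta\|\leq2\|f\|\|\zeta\|$ for one-particle vectors $\zeta$. In our case $\|f\|=\sqrt{t}\,\|v\|$. Applying $Z_t$ to
$$
V_t^\theta\varphi=\varphi\otimes\Omega+L\varphi\otimes1_{[0,t]}+o(\sqrt{t})
$$
gives the first relation in (\ref{short-r}).

For the second relation note that
$$
Z_t^*\Omega=e^{itc-t\|v\|^2/2}\,\Omega+ie^{iA}v\otimes1_{[0,t]}+\zeta_t,
$$
where $\zeta_t$ is orthogonal to $\Omega$ and $\|\zeta_t\|=O(t)$. So, by (\ref{a3}),
$$
\langle\psi\otimes\Omega|V_t^\xi\varphi\rangle=e^{-itc-t\|v\|^2/2}\langle\psi|P_t\varphi\rangle-it\langle\psi\otimes v|e^{-iA}L\varphi\rangle+o(t),
$$
and it remains to use (\ref{a2}).

Finally, for $t\leq1$ we have $\|P_t\varphi\|_G\leq e^{\beta}\|\varphi\|_G$. Since $L$ and $K_\theta$ are bounded on $\V$, each remainder $o(t)$ above is at most a constant times $t\|\varphi\|_G^2$ or $t\|\psi\|_G\|\varphi\|_G$, as claimed. $\square$

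\begin{thebibliography}{99}

\bibitem{AFP} J. Agredo, F. Fagnola, D. Poletti, ``Gaussian quantum Markov semigroups on a one-mode Fock space: irreducibility and normal invariant states'', Open Syst. Inf. Dyn. 28, 2150001 (2021).

\bibitem{BPR} A. Bandilla, H. Paul, H.-H. Ritze, ``Realistic quantum states of light with minimum phase uncertainty'', Quantum Opt. 3, 267 (1991).

\bibitem{BSS} H. Barnum, M. Saks, M. Szegedy, ``Quantum query complexity and semi-definite programming'', Proc. 18th IEEE Conf. on Computational Complexity, 179 (2003).

\bibitem{BHZW} D.W. Berry, M.J.W. Hall, M. Zwierz, H.M. Wiseman, ``Optimal Heisenberg-style bounds for the average performance of arbitrary phase estimates'', Phys. Rev. A 86, 053813 (2012).

\bibitem{Davies} E.B. Davies, ``Quantum dynamical semigroups and the neutron diffusion equation'', Rep. Math. Phys. 11, 169 (1977).

\bibitem{Day} M.M. Day, ``Amenable semigroups'', Illinois J. Math. 1, 509 (1957).

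\bibitem{DCS} R. Demkowicz-Dobrza\'nski, J. Czajkowski, P. Sekatski, ``Adaptive quantum metrology under general Markovian noise'', Phys. Rev. X 7, 041009 (2017).

\bibitem{EMD} B.M. Escher, R.L. de Matos Filho, L. Davidovich, ``General framework for estimating the ultimate precision limit in noisy quantum-enhanced metrology'', Nature Phys. 7, 406 (2011).

\bibitem{FI} A. Fujiwara, H. Imai, ``A fibre bundle over manifolds of quantum channels and its application to quantum statistics'', J. Phys. A 41, 255304 (2008).

\bibitem{GAFDM} W. G\'orecki, F. Albarelli, S. Felicetti, R. Di Candia, L. Maccone, ``Interplay between time and energy in bosonic noisy quantum metrology'', arXiv:2409.18791.

\bibitem{GD} W. G\'orecki, R. Demkowicz-Dobrza\'nski, ``Multiparameter quantum metrology in the Heisenberg limit regime: many repetition scenario vs. full optimization'', arXiv:2203.09541.

\bibitem{pi} W. G\'orecki, R. Demkowicz-Dobrza\'nski, H.M. Wiseman, D.W. Berry, ``$\pi$-corrected Heisenberg limit'', Phys. Rev. Lett. 124, 030501 (2020).

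\bibitem{GZJD} W. G\'orecki, S. Zhou, L. Jiang, R. Demkowicz-Dobrza\'nski, ``Optimal probes and error-correction schemes in multi-parameter quantum metrology'', Quantum 4, 288 (2020).

\bibitem{Haj} J. H\'ajek, ``Local asymptotic minimax and admissibility in estimation'', Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol. 1, 175 (1972).

\bibitem{Hay} M. Hayashi, ``Comparison between the Cramer-Rao and the mini-max approaches in quantum channel estimation'', Commun. Math. Phys. 304, 689 (2011).

\bibitem{Hay-F} M. Hayashi, ``Fourier analytic approach to quantum estimation of group action'', Commun. Math. Phys. 347, 3 (2016).

\bibitem{H-c} A.S. Holevo, ``Entanglement-assisted capacities of constrained quantum channels'', Theory Probab. Appl. 48, 243 (2004).

\bibitem{KGAD} S. Kurdzia{\l}ek, W. G\'orecki, F. Albarelli, R. Demkowicz-Dobrza\'nski, ``Using adaptiveness and causal superpositions against noise in quantum metrology'', Phys. Rev. Lett. 131, 090801 (2023).

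\bibitem{Li} D.G. Li, L.O. Conlon, Y.-X. Wang, E. Abbasgholinejad, T. Upadhyaya, A.V. Gorshkov, ``Fault-tolerant Heisenberg-limited quantum metrology with bosonic probes'', arXiv:2610.40405.

\bibitem{vL} L. van Luijk, ``Energy-limited quantum dynamics'', arXiv:2405.10259.

\bibitem{PS} R.T. Powers, E. St{\o}rmer, ``Free states of the canonical anticommutation relations'', Commun. Math. Phys. 16, 1 (1970).

\bibitem{Sh} M.E. Shirokov, ``On the energy-constrained diamond norm and its application in quantum information theory'', Probl. Inf. Transm. 54, 20 (2018).

\bibitem{SHW} I. Siemon, A.S. Holevo, R.F. Werner, ``Unbounded generators of dynamical semigroups'', Open Syst. Inf. Dyn. 24, 1740015 (2017).

\bibitem{W} A. Winter, ``Energy-constrained diamond norm with applications to the uniform continuity of continuous variable channel capacities'', arXiv:1712.10267.

\bibitem{ZJ} S. Zhou, L. Jiang, ``Asymptotic theory of quantum channel estimation'', PRX Quantum 2, 010343 (2021).

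\bibitem{ZZPJ} S. Zhou, M. Zhang, J. Preskill, L. Jiang, ``Achieving the Heisenberg limit in quantum metrology using quantum error correction'', Nature Commun. 9, 78 (2018).

\end{thebibliography}

\end{document}
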